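# Coherence for bicartesian closed bicategories and ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saville proved that the free cartesian closed bicategory on a set has at most one 2-cell between any two parallel 1-cells. He left sum types and higher dimensions as further work. We settle both: the ordinary syntactic category of the simply typed λ-calculus with sums and the empty type, modulo βη, is the free bicartesian closed ∞-category. This holds over any many-sorted equational theory, with constants of arbitrary types, and with infinitary sums and products. It follows that free bicartesian closed bicategories are coherent, and that products, coproducts and exponentials can be strictified simultaneously. Both consequences fail if exponentials are omitted.

## 1. Introduction

### Previous results

Saville [Sa, §8.4] proved that the free cartesian closed bicategory on a set is *locally thin*: there is at most one 2-cell between any two parallel 1-cells. Fiore and Saville [FS20, FS21] obtained the same conclusion for the free cartesian closed bicategory on a graph. Following Power [Po], they also showed that every cartesian closed bicategory is biequivalent to a strictly cartesian closed 2-category.

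In higher dimensions, Uemura [Ue] gives a strategy for deducing coherence from normal forms, which must be constructed for each theory. Nguyen–Uemura [NU], Petrowitsch [Pe] and Maruyama [Ma] prove coherence and internal-language theorems for intensional type theories with dependent sums, dependent products, identity types and universes. These theories do not include coproduct types with a judgemental η-law.

To my knowledge, coherence with coproducts was open even for bicategories. It is proposed in [Sa, Chapter 9], as is the extension to higher dimensions. Neither proof in [Sa] extends directly. The Yoneda embedding does not preserve coproducts, and the normal forms used there do not account for the η-law for sums.

### Results

Fix an infinite regular cardinal $\kappa$. A category, bicategory or ∞-category is **bicartesian closed** (bcc) if it has exponentials, and products and coproducts of all families of fewer than $\kappa$ objects. The usual notion is $\kappa=\omega$. In a bicategory, the universal properties are equivalences of hom-categories. Let $\mathrm{BCC}$ be the ∞-category of small bcc ∞-categories and functors preserving this structure. Call an ∞-category *ordinary* if its mapping spaces are discrete.

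Let $T$ be a small ordinary category with finite products. It may be any many-sorted equational theory, for instance the free one on a set, graph or category. Let $\Lambda(T)$ be the free ordinary bcc category on $T$. Given a set $\Sigma$ of constants $c:A_c\to B_c$ between objects of $\Lambda(T)$, let $\Lambda(T,\Sigma)$ be the result of freely adjoining them. These are the usual categories of λ-terms modulo βη and the equations of $T$ (see [LS]).

**Theorem A (coherence in all dimensions).** Let $\mathcal C\in\mathrm{BCC}$.

1. Restriction is an equivalence from $\mathrm{Map}_{\mathrm{BCC}}(\Lambda(T),\mathcal C)$ to the space of finite-product-preserving functors $T\to\mathcal C$.
2. The fibre of $\mathrm{Map}_{\mathrm{BCC}}(\Lambda(T,\Sigma),\mathcal C)\to\mathrm{Map}_{\mathrm{BCC}}(\Lambda(T),\mathcal C)$ over $G$ is $\prod_{c\in\Sigma}\mathrm{Map}_{\mathcal C}(GA_c,GB_c)$.

Thus the free bcc ∞-category on $(T,\Sigma)$ is the ordinary category $\Lambda(T,\Sigma)$.

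We deduce this from the following statement.

**Theorem B (ordinary covers).** Let $\mathcal C\in\mathrm{BCC}$ and let $j:T\to\mathcal C$ preserve finite products. There are an ordinary $\mathcal F\in\mathrm{BCC}$ and a bcc functor $p:\mathcal F\to\mathcal C$ such that:

- $p$ is essentially surjective and *full*, meaning surjective on $\pi_0$ of mapping spaces;
- $j$ lifts along $p$ to a finite-product-preserving functor $T\to\mathcal F$.

**Theorem C (bicategories).**

1. The free bcc bicategory on any set of base types and any set of constants of arbitrary types is locally thin. A 2-cell $t\Rightarrow t'$ exists exactly when $t$ and $t'$ are βη-equal.
2. Every small bcc bicategory is biequivalent to a 2-category with strict products, coproducts and exponentials.

**Theorem D.** For $\kappa=\omega$, every small bcc ∞-category is equivalent to the coherent nerve of a Kan-enriched category with strict finite products, finite coproducts and exponentials.

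Here *strict* means that the universal properties are isomorphisms of hom-objects. Section 9 shows that both parts of Theorem C are false for bicategories having only products and coproducts.

### Method and credit

The proof uses no normal forms. We glue $\mathcal C$ to a sheaf topos, obtaining a cover of $\mathcal C$ whose action on each mapping space factors through a set. We then iterate and take the limit.

Several ingredients come from earlier work.

- The two conditions we impose on glued objects abstract the "reflect" and "reify" maps of normalisation by evaluation [Fi, Sa].
- The site is modelled on the constrained contexts of [FSi, ADHS] and the extensive completion of [CL].
- Deducing coherence from a strict cover is also the strategy of [NU, Pe].

The site can be built before coherence is known because $1+1$ is automatically discrete (Lemma 1).

## 2. Standard facts

We use the language of [HTT]. We write $\mathcal S$ for spaces, $\mathcal P$ for presheaves of spaces, and $y$ for the Yoneda embedding. "Discrete" means 0-truncated. A monomorphism of spaces is an equivalence onto a union of components. Lifts and factorisations are always up to homotopy.

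**(F1)** $\mathrm{BCC}$ has small limits, computed in $\mathrm{Cat}_\infty$. Products, coproducts and exponentials in a limit are computed componentwise. This follows because mapping spaces in a limit are limits of mapping spaces. For the adjoints, see [HA, 4.7.4.18].

**(F2)** Sheaves of spaces on a small site form an ∞-topos [HTT, §6.2.2]. Sheafification is left exact and inverts locally surjective monomorphisms. Coproducts are stable under pullback. Discrete objects are closed under limits, subobjects, coproducts and exponentials. If the topology is generated by a pullback-stable family of sieves, the sheaf condition need only be checked on that family [Ho, Appendix C].

**(F3)** The finite-product-preserving functors $T\to\mathrm{sSet}$ form a combinatorial simplicial model category with pointwise weak equivalences and fibrations. It presents the ∞-category $\mathrm{Fun}^\times(T,\mathcal S)$ of finite-product-preserving functors. This is due to Quillen, Badzioch and Bergner; see [HTT, 5.5.9.1–5.5.9.3]. A diagram in this ∞-category indexed by a small ordinary category is represented by a strict diagram of fibrant objects [HTT, 4.2.4.4].

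**(F4)** The Duskin nerve of a bicategory whose 2-cells are invertible is an ∞-category whose mapping spaces are the hom-groupoids. Functors into it from an ordinary category are normal pseudofunctors [Du].

## 3. Spaces of partial maps

Fix $\mathcal C\in\mathrm{BCC}$ and write $[X,Y]=\mathrm{Map}_{\mathcal C}(X,Y)$.

The homotopy category $h\mathcal C$ is an ordinary bcc category. We may therefore define morphisms by λ-terms and check equations in $h\mathcal C$ by case analysis. A morphism $\Gamma\times X\to Y$ induces a map $[\Gamma,X]\to[\Gamma,Y]$, and morphisms equal in $h\mathcal C$ induce homotopic maps. This also covers the spaces $[\Gamma\times A,X]\simeq[\Gamma,X^A]$. We never need coherence between these homotopies.

Put $B_+=B+1$, with constructors $\mathrm{in}:B\to B_+$ and $\bot$. Put $2=1_+$. It is a Boolean algebra object of $h\mathcal C$ whose bottom element $0$ is $\bot$. Let $d:B_+\to2$ be the map "is defined", induced by $B\to1$. For $b:2$ and $f:B_+$ put
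$$b\cdot f=\text{if }b\text{ then }f\text{ else }\bot .$$
Then $(df)\cdot f=f$ and $d(b\cdot f)=b\wedge df$.

**Lemma 1.** The space $X=[\Gamma,2]$ is discrete for every $\Gamma$.

*Proof.* Exclusive-or with $b$ is a self-equivalence of $X$ taking the component of $b$ to that of $0$. So it suffices to show that $\pi_n(X,0)=0$ for $n\ge1$.

The map $\wedge:X\times X\to X$ is null-homotopic on $X\times\{0\}$ and on $\{0\}\times X$. It therefore induces the trivial homomorphism on $\pi_n(X,0)\times\pi_n(X,0)$. But its composite with the diagonal is homotopic to the identity, so induces an isomorphism on $\pi_n$. ∎

We regard $[\Gamma,2]$ as an ordinary Boolean algebra. For $b\in[\Gamma,2]$ let
$$[\Gamma,B]_b\subseteq[\Gamma,B_+]$$
be the union of the components of those $f$ with $df=b$.

Lemma 1 gives a **replacement rule**. If a Boolean subexpression has value $b$ at every point of a parameter space, it is homotopic to the constant $b$ as a map on that space, and may be replaced by $b$. In particular,
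$$f\mapsto b\cdot f\quad\text{is homotopic to the identity on }[\Gamma,B]_b, \tag{1}$$
because $f=(df)\cdot f$.

For a coproduct $\coprod_{i\in I}A_i$, let $p_i:(\coprod_k A_k)_+\to(A_i)_+$ keep the $i$-th summand and send everything else to $\bot$. Put $d_i=dp_i$.

A **partition** of $b$ is a family $b_i=d_it$ for $i\in I$, where $|I|<\kappa$ and $t:\Gamma\to(\coprod_I1)_+$ satisfies $dt=b$. Its members are pairwise disjoint. The empty family is a partition of $0$.

**Lemma 2.** Let $b\in[\Gamma,2]$.

(a) The space $[\Gamma,1]_b$ is contractible, and $[\Gamma,A\times B]_b\to[\Gamma,A]_b\times[\Gamma,B]_b$ is an equivalence.

(b) For a partition $(b_i)$ of $b$, the map $f\mapsto(b_i\cdot f)$ is an equivalence $[\Gamma,B]_b\to\prod_i[\Gamma,B]_{b_i}$. In particular, $[\Gamma,B]_0$ is contractible.

(c) The map $[\Gamma,A_i]_b\to[\Gamma,\coprod_kA_k]_b$ is an equivalence onto the components where $d_if=b$.

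(d) Each of the canonical maps
$$[\Gamma,B]\to[\Gamma,B]_1,\qquad [\Gamma,B^A]_b\to[\Gamma\times A,B]_b,\qquad [\Gamma,\textstyle\prod_iB_i]_b\to\prod_i[\Gamma,B_i]_b$$
has empty source or is an equivalence. In particular, each is a monomorphism.

*Proof.* (a) The first claim is Lemma 1. Let $m:A_+\times B_+\to(A\times B)_+$ return the pair when both entries are defined, and $\bot$ otherwise. Projecting and then applying $m$ is the identity. The other composite is $(f,g)\mapsto(dg\cdot f,\ df\cdot g)$. Apply the replacement rule and (1).

(b) Let $t$ witness the partition. Define $t\langle f_i\rangle$ to be $f_i$ when $t=\mathrm{in}\,i$, and $\bot$ when $t=\bot$. It has domain $b$ if each $f_i$ has domain $b_i$. Case analysis on $t$ gives
$$t\langle b_i\cdot f\rangle=b\cdot f,\qquad b_k\cdot t\langle f_i\rangle=b_k\cdot f_k .$$
By (1), $t\langle-\rangle$ is a homotopy inverse.

(c) Let $\iota_i$ be the injection. Then $p_i(\iota_i)_+=\mathrm{id}$ and $(\iota_i)_+p_if=d_if\cdot f$. Apply the replacement rule and (1).

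(d) We use a point $g$ of the source to supply default values. For $f:B_+$ and $z:B$, define $f\,?\,z:B$ by $(\mathrm{in}\,x)\,?\,z=x$ and $\bot\,?\,z=z$.

For the first map, the inverse is $f\mapsto f\,?\,g$. Indeed, $\mathrm{in}(f\,?\,g)$ equals "if $df$ then $f$ else $\mathrm{in}\,g$", and $df$ may be replaced by $1$.

The second map is induced by $\theta:(B^A)_+\to(B_+)^A$, where $\theta(\mathrm{in}\,k)(a)=\mathrm{in}(ka)$ and $\theta(\bot)(a)=\bot$. Define
$$\sigma(f)=\begin{cases}\mathrm{in}\big(\lambda a.\ f(a)\,?\,k(a)\big)&\text{if }g=\mathrm{in}\,k,\\ \bot&\text{if }g=\bot.\end{cases}$$
Then $d\sigma(f)=dg=b$, and case analysis gives
$$\sigma\theta(h)=b\cdot(\text{if }dh\text{ then }h\text{ else }g),$$
$$\theta\sigma(f)(a)=b\cdot\big(\text{if }d(fa)\text{ then }fa\text{ else }\theta(g)(a)\big).$$
Replace $dh$ by $b$ over $\Gamma$, and $d(fa)$ by $b$ over $\Gamma\times A$. By (1), both composites are homotopic to identities.

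The third map is treated by the same formulas, with the index $i$ in place of the variable $a$. ∎

## 4. A functor to sheaves on an ordinary site

**Proposition 3.** There are a small ordinary site $R$ and a functor $N:\mathcal C\to\mathcal E=\mathrm{Sh}(R)$ with the following properties.

1. $N$ preserves finite products and coproducts of fewer than $\kappa$ objects.
2. For families of fewer than $\kappa$ objects, $N(\prod B_i)\to\prod NB_i$ is a monomorphism.
3. For each $A$ there are a discrete $V_A\in\mathcal E$ and a map $v_A:V_A\to NA$ such that, for all $B$, the induced maps
$$[A,B]\to\mathrm{Map}_{\mathcal E}(V_A,NB),\qquad N(B^A)\to(NB)^{NA}\to(NB)^{V_A}$$
are monomorphisms. In the second case we mean the composite.

*Proof.* **The site.** Let $R_0$ be the free ordinary category with finite products on the set of objects of $\mathcal C$. Its objects are finite lists and its morphisms are renamings of variables. Right Kan extension from the one-element lists gives a functor $R_0\to\mathcal C$ sending a list to its product. We suppress this functor from the notation.

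The objects of $R$ are pairs $(\Gamma,b)$ with $\Gamma\in R_0$ and $b\in[\Gamma,2]$. A morphism $(\Delta,c)\to(\Gamma,b)$ is a morphism $r:\Delta\to\Gamma$ of $R_0$ with $c\le br$.

The topology is generated by the families $\{(\Gamma,b_i)\to(\Gamma,b)\}$ given by partitions. They are stable under pullback: if $t$ witnesses $(b_i)$, then $c\cdot(tr)$ witnesses the partition $(c\wedge b_ir)$ of $c$.

Call $(\Gamma,b)$ *null* if $b=0$. No non-null object maps to a null one. Hence a presheaf $X$ that is contractible on null objects is right Kan extended from the non-null objects. For such $X$, the functor $\mathrm{Map}(-,X)$ inverts every map that is an equivalence at all non-null objects.

This applies to the map from $\coprod_i y(\Gamma,b_i)$ to the sieve generated by a partition, since the $b_i$ are disjoint. By (F2) we conclude:

- $X$ is a sheaf exactly when $X(\Gamma,b)\to\prod_iX(\Gamma,b_i)$ is an equivalence for all partitions, including empty ones.
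- Sheafification inverts maps that are equivalences at all non-null objects.

**The functor.** We want $NB(\Gamma,b)\simeq[\Gamma,B]_b$. To obtain coherent functoriality, we define $N$ using only subfunctors of existing functors.

For $f:\Gamma\to B_+$, let $\bar f:\Gamma_+\to B_+$ be its extension by $\bot\mapsto\bot$. Let
$$i:Q(\Gamma,b)\hookrightarrow y(\Gamma_+)$$
be the subobject in $\mathcal P(\mathcal C)$ consisting of the components of those $g:Z\to\Gamma_+$ with $\bar bg=dg$.

Let $r:(\Delta,c)\to(\Gamma,b)$ and $g\in Q(\Delta,c)$. Then
$$dg=\bar cg\le\bar b\,r_+g\le d\,r_+g=dg.$$
So $Q$ is a subfunctor of $(\Gamma,b)\mapsto y(\Gamma_+)$. Define
$$NB(\Gamma,b)\subseteq\mathrm{Map}\big(Q(\Gamma,b),\,y(B_+)\big)$$
to consist of the components of those $\varphi$ with $d\varphi\simeq di$. This condition is stable in both variables, so we obtain a functor $N:\mathcal C\to\mathcal P(R)$.

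Put $u=b\cdot\mathrm{in}:\Gamma\to\Gamma_+$. It lies in $Q(\Gamma,b)$ and satisfies $du=b$. We claim that
$$\varphi\mapsto\varphi(u),\qquad f\mapsto y(\bar f)\,i$$
are inverse equivalences between $NB(\Gamma,b)$ and $[\Gamma,B]_b$.

One composite is $f\mapsto\bar fu=b\cdot f$, which is homotopic to the identity by (1).

For the other, note that $y(\bar u)$ factors as $iq$, and that $\bar u(g)=(\bar bg)\cdot g$. Since $y(2)$ is discrete, $\bar b\,i\simeq d\,i$. Hence $iqi\simeq i$, and so $qi\simeq\mathrm{id}$. Thus $\varphi\simeq(\varphi q)i$, naturally in $\varphi$. Under
$$\mathrm{Map}(y(\Gamma_+),y(B_+))\simeq[\Gamma,B_+]\times[1,B_+],$$
the map $\varphi q$ corresponds to $(\varphi(u),\varphi(\bot))$. The second entry lies in the contractible space $[1,B]_0$. So $\varphi q\simeq y(\overline{\varphi(u)})$, naturally in $\varphi$. This proves the claim.

Under this identification, a morphism $r:(\Delta,c)\to(\Gamma,b)$ acts, up to homotopy, by $f\mapsto c\cdot(fr)$. A morphism $h:B\to B'$ acts by $f\mapsto h_+f$.

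**The properties.** By Lemma 2(b), each $NB$ is a sheaf. By Lemma 2(a), $N$ preserves finite products. Lemma 2(d) gives property 2.

By Lemma 2(c), the maps $NA_i\to N(\coprod A_k)$ are monomorphisms whose images are disjoint at non-null objects. They are jointly locally surjective. Indeed, $f\in[\Gamma,\coprod A_k]_b$ determines the partition $(d_if)$ of $b$, and $d_if\cdot f$ comes from $NA_i$. So sheafification inverts the map from the presheaf coproduct of the $NA_i$ to $N(\coprod A_k)$. This proves property 1.

Let $V_A$ be the sheafification of the presheaf represented by $((A),1)$. It is discrete because $R$ is ordinary. Let $v_A$ classify $\mathrm{in}\in[A,A]_1$. In $R$, the product of $(\Gamma,b)$ and $((A),1)$ is the list $\Gamma,A$ with the constraint $b$. Therefore
$$\mathrm{Map}(V_A,NB)\simeq[A,B]_1,\qquad (NB)^{V_A}(\Gamma,b)\simeq[\Gamma\times A,B]_b .$$
The maps in property 3 become the first two maps of Lemma 2(d). ∎

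## 5. Discrete covers

Call a map $P\to X$ in $\mathcal E$ **ample** if every map from a discrete object to $X$ lifts to $P$.

**Lemma 4.** Let $X:T\to\mathcal E$ preserve finite products. There are a finite-product-preserving $X_0:T\to\mathcal E$ with discrete values and a natural transformation $X_0\to X$ with ample components. In particular, every object of $\mathcal E$ receives an ample map from a discrete object.

*Proof.* Regard $X$ as a diagram $R^{op}\to\mathrm{Fun}^\times(T,\mathcal S)$. By (F3), it is represented by a strict finite-product-preserving functor $K$ from $T$ to presheaves of Kan complexes on $R$.

For a presheaf of sets $S$, consider the bar construction
$$(WS)_n(x)=\coprod_{x\to x_0\to\dots\to x_n}S(x_n).$$
This is a projectively cofibrant simplicial presheaf, and the natural augmentation $WS\to S$ is a pointwise weak equivalence [Dug, §2]. The functor $W$ preserves colimits, so it has a right adjoint $U$.

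The functor $UK$ takes values in presheaves of sets and preserves finite products. The zigzag
$$UK\xleftarrow{\ \simeq\ }WUK\longrightarrow K$$
defines a natural transformation $UK\to X$ of functors $T\to\mathcal P(R)$.

Let $S$ be a presheaf of sets. Any map $S\to X(t)$ is represented by a strict map $WS\to K(t)$, since $WS$ is cofibrant and $K(t)$ is fibrant. Its transpose $S\to UK(t)$ is a lift, by naturality of the augmentation.

Let $X_0$ be the sheafification of $UK$. It has discrete values and preserves finite products. The transformation $UK\to X$ factors through it, so $X_0\to X$ has ample components.

For the last assertion, take $T$ free on one object. ∎

## 6. Gluing, and the proof of Theorem B

Let $\mathcal G$ be the ∞-category of triples $(A\in\mathcal C,\ P\in\mathcal E,\ P\to NA)$, abbreviated $(A,P)$. Its mapping spaces are
$$\mathrm{Map}_{\mathcal G}\big((A,P),(B,P')\big)=[A,B]\times_{\mathrm{Map}(P,NB)}\mathrm{Map}(P,P'). \tag{2}$$
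The usual gluing formulas make $\mathcal G$ and the projection $\mathcal G\to\mathcal C$ bicartesian closed:
$$\coprod(A_i,P_i)=\Big(\coprod A_i,\ \coprod P_i\Big),$$
$$\prod(A_i,P_i)=\Big(\prod A_i,\ \prod P_i\times_{\prod NA_i}N\big(\textstyle\prod A_i\big)\Big),$$
$$(B,P')^{(A,P)}=\Big(B^A,\ (P')^{P}\times_{(NB)^P}N(B^A)\Big).$$

Each universal property is checked on the fibres of (2) over mapping spaces of $\mathcal C$. For example, a map from $(C,Z)$ to the exponential, lying over $f:C\to B^A$, is a lift of $Z\to(NB)^P$ to $(P')^P$. Equivalently, it is a lift of $Z\times P\to NB$ to $P'$. This is a map $(C\times A,Z\times P)\to(B,P')$ over the transpose of $f$.

Call $(A,P)$ **good** if

- **(L)** $P\to NA$ is ample, and
- **(D)** $P\to NA$ factors through a discrete object.

**Lemma 5.** Good objects are closed under the bcc operations.

*Proof.* **Products.** Condition (L) follows by lifting each component. For (D), choose factorisations $P_i\to D_i\to NA_i$ with $D_i$ discrete. The structure map of the product factors through
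$$\prod D_i\times_{\prod NA_i}N\big(\textstyle\prod A_i\big).$$
By Proposition 3(2) this is a subobject of $\prod D_i$, so it is discrete.

**Coproducts.** For (D), use $\coprod D_i$. For (L), let $S$ be discrete and consider a map $S\to N(\coprod A_i)\simeq\coprod NA_i$. Pulling back the summands gives $S\simeq\coprod S_i$ with maps $S_i\to NA_i$. Each $S_i$ is a subobject of $S$, hence discrete, so each of these maps lifts to $P_i$.

**Exponentials.** Let $(A,P)$ and $(B,P')$ be good. Choose factorisations $P\to D\to NA$ and $P'\to D'\to NB$ with $D,D'$ discrete. Put $H=(P')^P\times_{(NB)^P}N(B^A)$.

For (L), take $S\to N(B^A)$ with $S$ discrete. Evaluation gives $S\times D\to NB$. This lifts to $P'$ because $S\times D$ is discrete. Restricting to $S\times P$ and transposing gives the required lift $S\to H$.

For (D), use (L) for $(A,P)$ to lift $v_A$ to $V_A\to P$. Restrict along this map and compose with $P'\to D'$. This factors $H\to N(B^A)$ through
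$$(D')^{V_A}\times_{(NB)^{V_A}}N(B^A).$$
By Proposition 3(3) this is a subobject of the discrete object $(D')^{V_A}$. ∎

**Lemma 6.** If $(A,P)$ and $(B,P')$ are good, then
$$\mathrm{Map}_{\mathcal G}\big((A,P),(B,P')\big)\to[A,B]$$
is surjective on $\pi_0$ and factors through a discrete space.

*Proof.* Keep the notation $D,D'$ of the last proof. Given $f:A\to B$, lift the composite $D\to NA\to NB$ to $P'$ and precompose with $P\to D$. This gives a morphism over $f$.

Next choose a lift $V_A\to P$ of $v_A$. By (2), the map in the statement factors through
$$[A,B]\times_{\mathrm{Map}(V_A,NB)}\mathrm{Map}(V_A,D').$$
By Proposition 3(3) this is a union of components of the discrete space $\mathrm{Map}(V_A,D')$. ∎

*Proof of Theorem B.* Apply Lemma 4 to $Nj$. It lifts $j$ to a finite-product-preserving functor $T\to\mathcal G$ with good values. The same lemma gives a good object over every object of $\mathcal C$.

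Let $\mathcal C_1\subseteq\mathcal G$ be the full subcategory generated under the bcc operations by the image of $T$ and one good lift of each object of $\mathcal C$. It is essentially small. By Lemma 5 its objects are good. By Lemma 6, the bcc functor $\mathcal C_1\to\mathcal C$ is essentially surjective and full, and its action on each mapping space factors through a discrete space.

Repeat the whole construction with $T\to\mathcal C_1$ in place of $j$, and continue. This gives a tower under $T$,
$$\cdots\to\mathcal C_2\to\mathcal C_1\to\mathcal C_0=\mathcal C .$$
Let $\mathcal F$ be its limit. By (F1), $\mathcal F$ and $\mathcal F\to\mathcal C$ are bicartesian closed, and $T\to\mathcal F$ preserves finite products. Objects, and morphisms between given objects of the limit, can be lifted one stage at a time. So $\mathcal F\to\mathcal C$ is essentially surjective and full.

A mapping space of $\mathcal F$ is the limit of a tower of spaces $M_n$ whose transition maps factor as $M_{n+1}\to D_n\to M_n$, with $D_n$ discrete. Interleaving the two towers gives $\lim M_n\simeq\lim D_n$. A limit of discrete spaces is discrete, so $\mathcal F$ is ordinary. ∎

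## 7. Proof of Theorem A

We prove the two parts in order, by the same argument.

For part 1, put $\Lambda=\Lambda(T)$ and let $\mathrm{Mod}(\mathcal C)$ be the space of finite-product-preserving functors $T\to\mathcal C$. For part 2, put $\Lambda=\Lambda(T,\Sigma)$ and
$$\mathrm{Mod}(\mathcal C)=\mathrm{Map}_{\mathrm{BCC}}(\Lambda(T),\mathcal C)\times_{\mathrm{Map}(\Sigma\times\partial\Delta^1,\,\mathcal C)}\mathrm{Map}(\Sigma\times\Delta^1,\mathcal C).$$

In both cases $\mathrm{Mod}:\mathrm{BCC}\to\mathcal S$ preserves limits by (F1). So the ∞-category $\mathcal A$ of pairs $(\mathcal C,\ m\in\mathrm{Mod}(\mathcal C))$ has small limits. We must show that $\Lambda$, with its generic model, is initial in $\mathcal A$.

The ordinary universal property of $\Lambda$ says that a model in an ordinary bcc category extends to $\Lambda$, uniquely up to unique compatible isomorphism. Thus $\mathrm{Map}_{\mathcal A}(\Lambda,Y)$ is contractible whenever $Y$ is ordinary. In particular this holds for $Y=\Lambda$.

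By Theorem B, every object of $\mathcal A$ receives a map from an ordinary one. In part 2, this uses part 1 to lift $\Lambda(T)\to\mathcal C$ to the cover, and fullness to lift the constants. Hence every object of $\mathcal A$ receives a map from $\Lambda$.

Now fix $Y\in\mathcal A$ and put $K=\mathrm{Map}_{\mathcal A}(\Lambda,Y)$. The identity of $K$ classifies a map $\tau:\Lambda\to Y^K$ into the cotensor. Form the pullback $L=\Lambda\times_{Y^K}Y$ along the diagonal.

There is a map $\Lambda\to L$. Its composite with $L\to\Lambda$ is homotopic to the identity, since $\mathrm{Map}_{\mathcal A}(\Lambda,\Lambda)$ is contractible. So $\tau$ factors through the diagonal. This says that the identity of $K$ factors through a point, so $K$ is contractible. ∎

## 8. Bicategories and strictification

Let $\mathcal B$ be a small bcc bicategory. Discarding its non-invertible 2-cells and taking the Duskin nerve gives a bcc ∞-category. By Theorem B and (F4), there are an ordinary bcc category $\mathcal F$ and a pseudofunctor
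$$p:\mathcal F\to\mathcal B$$
that is surjective on objects up to equivalence, and essentially surjective on hom-categories.

This $p$ preserves the bcc structure of $\mathcal B$ itself. Indeed, a universal arrow in the nerve is equivalent to the corresponding universal arrow of $\mathcal B$, so it is also universal for non-invertible 2-cells.

*Proof of Theorem C(2).* Define a 2-category $\mathcal B^s$ with the objects and 1-cells of $\mathcal F$. Its 2-cells $f\Rightarrow g$ are the 2-cells $pf\Rightarrow pg$ of $\mathcal B$. Horizontal composition of 2-cells is that of $\mathcal B$, conjugated by the composition constraints of $p$. The pseudofunctor axioms make it strictly associative and unital. Then $p$ extends to a biequivalence $\mathcal B^s\to\mathcal B$.

Consider the comparison functors defined by the structure of $\mathcal F$:
$$\mathcal B^s(X,\textstyle\prod A_i)\to\prod\mathcal B^s(X,A_i),\qquad \mathcal B^s(\coprod A_i,X)\to\prod\mathcal B^s(A_i,X),$$
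$$\mathcal B^s(X,B^A)\to\mathcal B^s(X\times A,B).$$
They are equivalences because $p$ preserves the structure. They are bijective on objects because $\mathcal F$ is bicartesian closed. So they are isomorphisms. ∎

*Proof of Theorem C(1).* We use "free" in the strict sense of [Sa, §5.2]. The free bcc bicategory $\mathcal B$ is generated by the rules given there, together with the duals of the product rules. Every interpretation of the generators in a bicategory with chosen bcc structure extends to a unique strict pseudofunctor preserving the choices.

Take $p:\mathcal F\to\mathcal B$ as above. Let $\mathcal B'$ be the following full sub-bicategory of the gluing bicategory of $p$ [Sa, §7.2].

- Objects are triples $(b,x,e)$ with $e:b\to px$ an equivalence.
- A 1-cell $(b,x,e)\to(b',x',e')$ is a triple $(f,g,\alpha)$ with $f:b\to b'$, $g:x\to x'$ and $\alpha:e'f\cong p(g)e$.
- A 2-cell $(f,g,\alpha)\Rightarrow(f',g',\alpha')$ requires $g=g'$, and is a 2-cell $\beta:f\Rightarrow f'$ with $\alpha'\circ(e'\beta)=\alpha$.

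Since $e'$ is an equivalence, there is exactly one such $\beta$ when $g=g'$, and it is invertible. So $\mathcal B'$ is locally thin, and its projection to $\mathcal F$ is a biequivalence.

The other projection $q:\mathcal B'\to\mathcal B$ is a strict pseudofunctor. It is equivalent to the composite $\mathcal B'\to\mathcal F\to\mathcal B$, so it preserves the bcc structure up to equivalence. It has the following lifting properties, on the nose.

(i) An equivalence $b\to qX$ lifts to an equivalence with codomain $X$: compose it with $e$.

(ii) An invertible 2-cell $f\cong qh$ lifts to one with codomain $h$: paste it with $\alpha$.

(iii) Every object of $\mathcal B$ and every 1-cell $qX\to qY$ lifts, by the surjectivity properties of $p$.

We now choose the structure of $\mathcal B'$ so that $q$ preserves it strictly. Take any product cone in $\mathcal B'$. Its image is equivalent to the chosen cone of $\mathcal B$. By (i) and (ii), we can replace it with a product cone lying exactly over the chosen one.

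Next take any tupling 1-cell for this cone, with its counit. Its image is isomorphic to the chosen tupling, compatibly with the counits. By (ii), we can replace it with one lying exactly over the chosen data. Mediating 2-cells are then preserved because they are unique.

Treat coproducts dually. Then treat exponentials in the same way, using the products already chosen.

By (iii), we can lift first the base types and then the constants. Freeness gives a strict pseudofunctor $s:\mathcal B\to\mathcal B'$ with $qs=\mathrm{id}$. So $\mathcal B$ is locally thin and its 2-cells are invertible.

Finally, identify isomorphic 1-cells of $\mathcal B$. The result has the universal property of the free ordinary bcc category, since ordinary categories are locally discrete bicategories. Hence two 1-cells are isomorphic exactly when they are βη-equal. ∎

*Proof of Theorem D.* Take a cover $p:\mathcal F\to\mathcal C$ from Theorem B, and put $\mathrm{Alg}=\mathrm{Fun}^\times(\mathcal F,\mathcal S)$. For $M\in\mathrm{Alg}$ and $A\in\mathcal F$ put $M_A=M((-)^A)$. The adjunction $(-)\times A\dashv(-)^A$ gives
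$$\mathrm{Map}(M_A,M')\simeq\mathrm{Map}(M,M'(-\times A))\simeq\mathrm{Map}(M,M')\times M'(A).$$
The last step uses $\operatorname{colim}M=M(1)\simeq *$. Thus
$$M_A\simeq M\sqcup\mathcal F(A,-). \tag{3}$$
The same calculation holds, with isomorphisms, in the model category $\mathbf A$ that presents $\mathrm{Alg}$ by (F3).

Take $M=[1,p-]$, and define $\Phi:\mathcal C^{op}\to\mathrm{Alg}_{M/}$ by $\Phi(c)=[c,p-]$. Since $p$ preserves exponentials, $\Phi(pA)\simeq M_A$. By (3), evaluation at $\mathrm{id}_{pA}$ is an equivalence
$$\mathrm{Map}_{M/}(\Phi(pA),\Phi(c))\simeq[c,pA].$$
It is inverse to the action of $\Phi$. As $p$ is essentially surjective, $\Phi$ is fully faithful, with essential image the objects $M_A$.

Represent $M$ by a fibrant and cofibrant object $K\in\mathbf A$. Representables are cofibrant, so (3) shows that each $K_A$ is fibrant and cofibrant in $\mathbf A_{K/}$. This model category presents $\mathrm{Alg}_{M/}$, by the dual of [HTT, 6.1.3.13]. Hence $\mathcal C$ is presented by the opposite of the full simplicial subcategory on the $K_A$.

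In that opposite category, (3) gives $\mathrm{Hom}(A,B)\cong K(B^A)$, and composition is $K$ applied to the internal composition of $\mathcal F$. It is therefore obtained from the self-enriched category $\mathcal F$ by change of base along the finite-product-preserving functor $K$. The enriched universal properties
$$(\textstyle\prod B_i)^X\cong\prod B_i^X,\qquad X^{\coprod A_i}\cong\prod X^{A_i},\qquad (B^A)^X\cong B^{X\times A}$$
remain isomorphisms after applying $K$. ∎

**Remark (the sum-free case).** Theorem B also holds for cartesian closed ∞-categories. Embed $\mathcal C$ by Yoneda in a small bcc full subcategory of $\mathcal P(\mathcal C)$, cover that subcategory, and restrict the cover to the objects landing in $\mathcal C$. Sections 7 and 8 then apply with coproducts deleted. In particular, we recover the coherence theorems of [Sa, FS21].

## 9. Exponentials cannot be omitted

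**Proposition 7.** The free bicategory with finite products and finite coproducts on no generators is not locally thin. Moreover, some bicategory with finite products and coproducts is not biequivalent to any 2-category having both a strict initial and a strict terminal object.

*Proof.* In any bicategory with finite products and coproducts, choose $z:0\to1$. Let $\pi_1,\pi_2:0\times0\to0$ be the projections and $\iota_1,\iota_2:1\to1+1$ the injections. There are unique 2-cells $\tau:z\pi_1\Rightarrow z\pi_2$ and $\gamma:\iota_1z\Rightarrow\iota_2z$. They give two structural 2-cells
$$(\gamma\pi_2)\circ(\iota_1\tau),\qquad(\iota_2\tau)\circ(\gamma\pi_1)\quad:\quad\iota_1z\pi_1\Rightarrow\iota_2z\pi_2 . \tag{4}$$

Consider the 2-category of groupoids $G$ with two chosen objects $g_0,g_1$. A 1-cell $G\to H$ is a functor $f$ with isomorphisms $f(g_k)\to h_k$ for $k=0,1$. A 2-cell is a natural transformation compatible with these isomorphisms.

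Products are computed as for groupoids. The bicategorical initial object is the discrete groupoid $\{0,1\}$. The bicategorical coproduct of $G$ and $H$ is their disjoint union with isomorphisms $g_k\to h_k$ freely adjoined.

Thus $1+1$ is the free groupoid on two parallel arrows $s_0,s_1$. The 2-cell $\tau$ is an identity, and $\gamma$ has components $\gamma_k=s_k$. At the object $(0,1)$ of $\{0,1\}^2$, the two 2-cells in (4) have components $s_1$ and $s_0$. So they differ here, and hence in the free bicategory.

If the initial and terminal objects are both strict, then $\tau$ and $\gamma$ are identities and the two 2-cells agree. Their agreement is invariant under biequivalence, which proves the second claim. ∎
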